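\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\df}{\operatorname{def}}
\newcommand{\St}{\operatorname{Stab}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}
\title{Obstructions to matchings in arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two finite subsets $A,B$ of a group are \textit{matchable} if some bijection $\varphi:A\to B$ keeps every product $a\varphi(a)$ outside $A$. Eliahou and Lecouvey determined the groups in which all pairs with $|A|=|B|$ and $1\notin B$ are matchable. Aliabadi and Losonczy recently described the unmatchable pairs of an abelian group, and asked what should replace their description without commutativity.

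We answer this question by describing the unmatchable pairs of every group, with an exact formula for the size of a largest partial matching. The single subgroup of the abelian case is replaced by a chain of finite subgroups, whose length cannot be bounded. The proof combines an inequality of Olson with a study of small cuts in transitive incidence structures.
\end{abstract}

\section{Introduction}

Let $A,B$ be nonempty finite subsets of a multiplicative group $G$, with $|A|=|B|$. A \textit{partial matching} is an injection $\varphi$ from a subset of $A$ into $B$ such that
$$a\varphi(a)\notin A$$
wherever $\varphi$ is defined. The \textit{deficiency} $\df(A,B)$ is the least number of elements of $A$ left out by a partial matching. The pair is \textit{matchable} if its deficiency is zero, and $G$ has the \textit{matching property} if all pairs with $1\notin B$ are matchable.

Matchings go back to the work of Fan and Losonczy on canonical forms \cite{FL}. The following theorem is due to Losonczy \cite{Los} for abelian groups, and to Eliahou and Lecouvey in general.

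\begin{theorem}[\cite{EL}]\label{thEL}
The groups with the matching property are exactly the torsion-free groups and the groups of prime order.
\end{theorem}

In any other group, one would like to know which pairs fail. Sufficient conditions for matchability are known: for instance, Hamidoune \cite{Ham} showed that it is enough for all elements of $B$ to have order greater than $|B|$. For abelian groups, Aliabadi and Losonczy obtained a complete answer by means of the Dyson transform. For a subgroup $K$, write
$$A_K=\{a\in A\mid aK\subset A\}.$$

\begin{theorem}[\cite{AL1,AL2,AL3}]\label{thAL}
If $G$ is abelian and $1\notin B$, then $\df(A,B)$ is the maximum of $|B\cap K|-|A\setminus A_K|$ over all finite subgroups $K$.
\end{theorem}

They ask in \cite[Section 4]{AL2} for a nonabelian description of the unmatchable pairs. The statement above does not carry over. In the free product of $\langle t\rangle$ of order $2$ and $\langle z\rangle$ of infinite order, take $A=\{1,t,z,tz\}$. With $B=\{t,z,tz,z^2\}$ the formula gives $0$, although $z^2$ is the only possible partner of both $1$ and $t$. Using right cosets instead does not help: $A$ is a union of right cosets of $\langle t\rangle$, yet it can be matched to $\{t,z^2,z^3,z^4\}$.

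\medskip

In Section~\ref{secR} we compute $\df(A,B)$ in an arbitrary group (Theorem~\ref{main}). Every obstruction comes from two sets $U,V$ with $UV=U\cup V$, built respectively from left and right cosets along one chain of finite subgroups. Theorems~\ref{thEL} and~\ref{thAL} both follow.

The tools are developed in Sections~\ref{secA} to~\ref{secK}. The closest earlier work on the additive side is DeVos's classification of the pairs with $|XY|<|X|+|Y|$ \cite{DV}. We do not use that classification, but several ideas come from it: the passage to incidence structures, the filling of partial cosets (``purification''), and the recursion into subgroups (``beats''). The method of atoms is due to Mader, Watkins and Hamidoune.

\section{Nonabelian additive tools}\label{secA}

Our starting point is an inequality of Olson.

\begin{theorem}[Olson \cite{Ols}]\label{olson}
Let $X,Y$ be nonempty finite subsets of a group, with $1\in Y$. Then $|XY|\ge|X|+|Y|/2$, unless $XY\langle Y\rangle=XY$.
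\end{theorem}

\begin{corollary}\label{partial}
Assume moreover that $|XY|<|X|+|Y|$, and let $K=\langle Y\rangle$. Then at most one left coset of $K$ meets $XY$ without being contained in it. If $K$ is finite, then $|X|+|Y|\le|(XY)_K|+|K|$.
\end{corollary}
\begin{proof}
Split $X$ along the left cosets of $K$. Each coset which is met but not filled by $XY$ contributes at least $|Y|/2$ to $|XY|-|X|$, so there is at most one. The part $X_0$ of $X$ in that coset satisfies $|X_0|+|Y|\le|K|$, by the pigeonhole principle. The rest of $X$ lies in $(XY)_K$.
\end{proof}

Taking inverses gives mirror versions of both statements, which we shall also use.

A nonempty set is \textit{spanning} if it lies in no coset of a proper subgroup of $G$. For nonempty finite sets $A,S$, put
$$W_A(S)=\{w\in G\mid Sw\subset A\},\qquad \delta_A(S)=|S|+|W_A(S)|-|A|.$$
We say that $S$ \textit{fits} in $A$ if $W_A(S)\ne\emptyset$. Clearly $\delta_A(Sg)=\delta_A(S)$, and whenever $S\cap S'\neq\emptyset$ we have
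\begin{equation}\label{super}
\delta_A(S\cup S')+\delta_A(S\cap S')\ge\delta_A(S)+\delta_A(S').
\end{equation}

\begin{lemma}\label{level}
Let $A\ne G$ be finite, let $K$ be a subgroup of finite order $k$, and let $T=TK$ be a nonempty subset of $A$ with $|A\setminus T|<k$. Let $c$ be the largest number of elements of $A\setminus T$ in a left coset of $K$. Given a nonempty finite set $S$ and a left coset $Z$ of $K$, put
$$W=W_A(S),\qquad w_Z=|W\cap Z|,\qquad S_Z=\{s\in S\mid sZ\not\subset T\},$$
and define the integer $j$ by $|W_T(S)|=|T|-jk$.
\begin{enumerate}
\item[(i)] If $w_Z>0$, then $w_Z+|S_Z|\le k$.
\item[(ii)] If $S$ is spanning, then $j\ge1$ and $|W|-w_Z\le|A|-k-(j-1)(k-c)$.
\item[(iii)] If $S$ is spanning, $\delta_A(S)>0$ and $|S|\le k$, then $w_Z>0$ and $S_Z\ne S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take $w\in W\cap Z$, and put $X=S_Zw$ and $Y=w^{-1}(W\cap Z)\subset K$. Then $XY\subset A\setminus T$. If $|X|+|Y|>k$, Corollary~\ref{partial} applies to $K'=\langle Y\rangle$. As $|(XY)_{K'}|$ is a multiple of $|K'|$ smaller than $k$, it gives $|X|+|Y|\le k$, a contradiction.

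(ii) If $j=0$, then $T$ is invariant on the left under $SS^{-1}$, hence equal to $G$. So $j\geq1$. For $1\le i\le k$, let $\mathcal A_i$ and $\mathcal W_i$ be the sets of left cosets containing at least $i$ elements of $A$ and of $W\setminus Z$ respectively. Then $s\mathcal W_i\subset\mathcal A_i\neq\emptyset$ for all $s\in S$. If the sizes were equal, $\mathcal W_i$ would be invariant under $S^{-1}S$, hence under $G$, although $Z\notin\mathcal W_i$. Thus $|\mathcal W_i|\le|\mathcal A_i|-1$. For $i>c$, the set $\mathcal A_i$ consists of the cosets in $T$, so $|\mathcal W_i|\le|\mathcal A_i|-j$. Now sum over $i$.

(iii) By (ii), $w_Z\ge k-|S|+\delta_A(S)>0$. Then (i) gives $|S_Z|<|S|$.
\end{proof}

\section{Small cuts}

We show here that, in a sufficiently symmetric structure, a set with a small boundary has a large stabilizer.

Let $\Gamma$ be a connected simple $k$-regular graph with $k\ge3$, possibly infinite. Let a group $F$ act transitively on its vertices and on its edges, with vertex stabilizers of finite order $ku$, where $u$ is rational. For a set $X$ of vertices, let $\partial X$ be the number of edges leaving $X$. Call $X$ \textit{$t$-admissible} if it is finite and both $X$ and its complement have at least $t$ vertices. A \textit{$t$-atom} is a $t$-admissible set minimizing first $\partial X$ and then $|X|$.

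\begin{lemma}\label{atom}
Let $t\ge2$, and let $X$ be a $t$-atom with $\partial X<2k$. Some translate $X'\ne X$ meets $X$, and every such translate satisfies $|X\cap X'|<t$ and $|X\setminus X'|<t$. In particular, $|X|\le2t-2$.
\end{lemma}
\begin{proof}
To find $X'$, map an edge inside $X$ to an edge leaving $X$. As $X$ is no larger than its complement, at least $|X\cap X'|$ vertices lie outside $X\cup X'$. So if $|X\cap X'|\ge t$, both $X\cap X'$ and $X\cup X'$ are $t$-admissible, and the inequality $\partial(X\cap X')+\partial(X\cup X')\le2\partial X$ contradicts the choice of $X$. If $|X\setminus X'|\ge t$, use $\partial(X\setminus X')+\partial(X'\setminus X)\le2\partial X$ in the same way.
\end{proof}

Cuts with fewer than $2k$ edges are classified in \cite[Theorem 7.3]{DV}. We give a direct proof of the estimate we need.

\begin{lemma}\label{graph}
If $X$ is $2$-admissible, then $|\St X|\ge(2k-\partial X)u$.
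\end{lemma}
\begin{proof}
We may assume that $X$ is no larger than its complement and that $\partial X<2k$. The latter condition says that $X$ spans more than $k(|X|-2)/2$ edges. If each vertex lies in $n$ translates of $X$, then $|\St X|=|X|ku/n$.

If $|X|=2$, then $X$ is an edge, $\partial X=2k-2$ and $|\St X|=2u$. If $|X|=3$, there are two possibilities. Either $X$ is a path and $k=3$, so that $\partial X=5$, $n\le9$ and $|\St X|\ge u$. Or $X$ is a triangle and $k\le5$, so that $|\St X|\ge6u/(k-1)\ge(6-k)u$. From now on $|X|\ge4$, and $\Gamma$ has at least $8$ vertices.

\smallskip

\textit{The case $k\ge4$ does not occur.} A $3$-atom has $3$ or $4$ vertices, and counting its edges shows that $k\le5$ and that it contains a triangle. Neighbourhoods of vertices are therefore regular graphs of one and the same positive degree. Complete neighbourhoods and $4$-cycles give $K_5$, $K_6$ and the octahedron, which are too small.

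If $k=5$, neighbourhoods are thus $5$-cycles, and $\Gamma$ contains no $K_4$ and no wheel with four spokes. Sets of $4,5,6$ vertices then span at most $5,7,10$ edges; for the last bound, delete a vertex of least degree. This leaves no possible $4$-atom.

If $k=4$, each edge is in exactly one triangle, and the corresponding bounds are $4,6,9$. A $4$-atom must have $6$ vertices and $9$ edges, and be cubic. Each of its vertices lies in one of its triangles, so it is a prism. By Lemma~\ref{atom}, distinct translates which meet share exactly three vertices. Each of these has two neighbours in the intersection, which is therefore a triangle. Hence some edge lies in two translates, while an edge joining the two triangles of the prism lies in only one. This contradicts edge-transitivity.

\smallskip

\textit{The case $k=3$.} An edge stabilizer has order $2u$, so it is not a subgroup of a vertex stabilizer. Hence $F$ is transitive on directed edges, and so on paths of length $2$. If the girth is $3$, then $\Gamma=K_4$. If it is $4$, every path of length $2$ lies on a quadrilateral, and completing these around a vertex gives $K_{3,3}$ or the cube. Only the cube is large enough. There $X$ is a face, $\partial X=4$ and $|\St X|\ge4u$.

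Let the girth be at least $5$. Six vertices span at most six edges, so a $4$-atom is a pentagon. Thus every $4$-admissible set has boundary at least $5$. In particular $\partial X=5$, and $|X|$ is odd. A path of length $3$ lies on at most one pentagon, so each path of length $2$ lies on $\mu\in\{1,2\}$ pentagons. If $|X|=5$, then $X$ is a pentagon, $n\le6$ and $|\St X|>u$.

It remains to exclude $|X|\ge7$. Here $\mu=1$, since $\mu=2$ would force diameter $2$ and at most $10$ vertices. The five cut edges are disjoint, as otherwise moving one vertex would give a smaller cut. Each is on two pentagons. So exactly five pentagons cross the cut, each with three vertices on one side and two on the other. Choose a side containing three vertices of at most two of them, and let $I$ be the set of its vertices which are on no cut edge. Every edge leaving $I$ lies on one of these at most two pentagons, whence $\partial I\le4$. Thus $2\le|I|\le3$, and $I$ must be an edge. Its four neighbours are distinct and pairwise nonadjacent. Each needs another neighbour on the chosen side, where only one vertex remains. That vertex would have degree at least $4$, which is absurd.
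\end{proof}

Now consider a connected system of points and lines in which two points lie on at most one line. Assume that each line has $p$ points and each point is on $r$ lines, where $p,r\ge2$ and $p\ne r$. Let $F$ act transitively on points and on lines, with stabilizers of finite orders $ru$ and $pu$ respectively.

\begin{proposition}\label{lines}
Let $Q$ be a finite set of points which is the union of the set $\E$ of lines it contains. If $|\E|\ge2$ and at least two points lie outside $Q$, then
$$|\St Q|\ge(pr+p|\E|-r|Q|)u.$$
\end{proposition}
\begin{proof}
Put $\beta=r|Q|-p|\E|$. We may assume $\beta<pr$. If $p=2$, apply Lemma~\ref{graph} to $Q$. If $r=2$, apply it to $\E$, regarding lines as vertices and points as edges. In both cases the boundary is $\beta$.

Let $p,r\ge3$. We first determine the system. Call \textit{separation} any pair $(\mathcal L,C)$, where $\mathcal L$ is a finite set of at least two lines and $C$ is a cofinite set of at least two points on none of them. Its \textit{weight} is the number of incident point-line pairs involving neither $\mathcal L$ nor $C$. Thus $\E$ and the complement of $Q$ form a separation of weight $\beta$. Among separations of least weight, choose one minimizing
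$$\min\{p(|\mathcal L|-2),\ r(|C|-2)\}.$$
Exchanging points and lines if necessary, which can only be needed in a finite system, we assume that the first term is the minimum.

Suppose that a translate $(\mathcal L',C')$ has $|\mathcal L\cap\mathcal L'|\ge2$. Then $(\mathcal L\cap\mathcal L',C\cup C')$ is a separation, and comparing weights gives
$$r|C'\setminus C|\le p|\mathcal L\setminus\mathcal L'|\le r(|C|-2).$$
So $(\mathcal L\cup\mathcal L',C\cap C')$ is a separation too. The two new weights add up to twice the least weight, and our choice forces $\mathcal L'=\mathcal L$. Hence distinct translates of $\mathcal L$ share at most one line.

Let $\mathcal L$ have $e$ lines, covering $q$ points. Then
$$rq<p(e+r),\qquad q\ge pe-\tbinom e2.$$
If each line belongs to $t$ translates of $\mathcal L$, and each point is covered by $\nu$ translates, double counting gives $rq=pe\nu/t$. For $t=1$, connectedness gives $\nu\ge2$. For $t\ge3$, three lines through a point give $\nu\ge3t-3\ge2t$. For $t=2$, we have $r\le\binom\nu2$. So $\nu\ge2t$, unless $t=2$ and $\nu=r=3$.

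If $\nu\ge2t$, then $e<r$, and therefore $q<2p$. Three lines cover at least $3p-3\ge2p$ points, so $e=2$. But then $r(2p-1)<p(2+r)$, that is $(p-1)(r-2)<2$, which is false.

Thus $t=2$, $\nu=r=3$, $p\geq4$ and $q=pe/2$. The two inequalities become $e\le5$ and $p\le e-1$. Hence $p=4$, $e=5$, and any two lines of $\mathcal L$ meet. Regard the translates of $\mathcal L$ as vertices and the lines as edges. In this connected $5$-regular graph, points are triangles, and any two adjacent edges lie in one of these triangles. So the system consists of the edges and triangles of $K_6$.

Our original separation is now a set of $15-n\ge2$ edges of $K_6$, together with $b\ge2$ triangles formed from the other $n$ edges, and $\beta=4n-3b<12$. By the Kruskal--Katona theorem \cite{Kat}, a graph with $n=5,\dots,13$ edges has at most $2,4,4,5,7,10,10,11,13$ triangles respectively. Therefore $n=b=10$, and the $n$ edges form a $K_5$. Its stabilizer has index at most $6$ in $F$, and $|F|=60u$. So $|\St Q|\ge10u>(12-\beta)u$.
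\end{proof}

\section{A substitute for Kneser's theorem}\label{secK}

Fix a nonempty finite set $A\ne G$, and write $\delta=\delta_A$. Let
$$\rho=\max_K\,(|A_K|+|K|-|A|),\qquad \Delta=\max_S\delta(S),$$
where $K$ ranges over the subgroups with $A_K\ne\emptyset$, and $S$ over the sets fitting in $A$. Then $1\le\rho\le\Delta$. In an abelian group, Kneser's theorem gives $\rho=\Delta$. We shall see that in general all exceptions are confined to the cosets of a single subgroup.

\begin{lemma}\label{rigid}
Assume $\Delta>\rho$. There is a subgroup $H$ of finite order $h$ with the following properties, where $D=\{a\mid Ha\subset A\}$, and a finite union of at least two right cosets of $H$ is called \emph{compound}.
\begin{enumerate}
\item[(i)] $\Delta=|D|+h-|A|$ and $|D|\ge2h$. In particular $|A\setminus D|<h$.
\item[(ii)] If $P$ is compound and fits in $D$, then $\delta_D(P)<h$.
\item[(iii)] If $\emptyset\ne X\subset Hx$ and $XY\subset A$, then $|Y\cap x^{-1}D|\ge|X|+|Y|-h$. Consequently, $\delta(S\cup Hs)\ge\delta(S)$ whenever $s\in S$.
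\item[(iv)] If $P$ is compound, fits in $D$ and has $\delta_D(P)>0$, then $PW_D(P)$ is a proper subset of a right coset of $\langle PP^{-1}\rangle$. In particular, $P$ is spanning if $W_D(P)$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a fitting set $S$ with $\delta(S)=\Delta$ and $|S|$ maximal. Put $W=W_A(S)$ and $M=\{g\mid Sg=S\}$, and write $|W|=e|M|$ and $|S|=p|M|$. By (\ref{super}), the $e$ distinct sets $Sw$, $w\in W$, are disjoint. So $e|S|\le|A|<|S|+|W|$, that is $ep<e+p$. If $e=1$, the subgroup $w^{-1}Mw$ shows that $\rho\ge\Delta$. Hence $e\ge2$ and $p=1$. Thus $S=Hs$ with $H=sMs^{-1}$, and $W=s^{-1}D$. This proves (i).

If $P=HP$, then $W_A(P)=W_D(P)$ and $\delta(P)=\delta_D(P)-|A\setminus D|$. So (ii) follows from the maximality of $|S|$.

For (iii), we have $X(Y\cup x^{-1}D)\subset A$, whence $|X|+|Y\cup x^{-1}D|\le|D|+h$. The second assertion is the case $X=S\cap Hs$, $Y=W_A(S)$.

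For (iv), let $F=\langle PP^{-1}\rangle$ and $x\in P$, and apply the mirror version of Corollary~\ref{partial} to $Px^{-1}$ and $xW_D(P)$. It suffices to show that their product contains no right coset of $F$. If it did, $F$ would be compound and fit in $D$, with $\delta_D(F)\ge\delta_D(P)>0$. As $h$ divides $\delta_D(F)$, this contradicts (ii).
\end{proof}

We keep the notation $H,h,D$ whenever $\Delta>\rho$.

\begin{lemma}\label{linear}
Let $P$ be as in Lemma~\ref{rigid}(iv), and assume that distinct right translates of $P$ share at most one right coset of $H$. Put $W=W_D(P)$ and $Q=PW$. Then the subgroup $R=\{g\mid Qg=Q\}$ satisfies $|R|\ge|P|+|W|-|Q|$.
\end{lemma}
\begin{proof}
Since $0<\delta_D(P)<h$, the number $|W|$ is not a multiple of $h$. Translating $P$ and $Q$ on the right, and adjusting $W=W_Q(P)$, we may assume that $1\in P$ and $Q\subsetneq F=\langle P\rangle$. Let $M=\{g\mid Pg=P\}$.

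Take as points the cosets $Hg$ and as lines the sets $Pg$, for $g\in F$. This system is connected because $P$ generates $F$. It has $p=|P|/h\geq2$ points on each line and $r=|P|/|M|$ lines through each point. We have $r\ge2$, since otherwise $P=M=F$, and $p\ne r$, since $|M|$ divides $|W|$. At least two points lie outside $Q$, since otherwise $|W|=|F|-|P|$.

If $Q$ contains just one line, then $|Q|=|P|$ and $|R|=|M|=|W|$. Otherwise apply Proposition~\ref{lines}, with $u=h/r$, to the $|Q|/h$ points and $|W|/|M|$ lines in $Q$.
\end{proof}

\begin{theorem}\label{kneser}
Assume $\Delta>\rho$. Every set $S$ which fits in $A$ and satisfies $\delta(S)>\rho$ lies in a single right coset of $H$.
\end{theorem}
\begin{proof}
Suppose first that some compound fitting set $P$ has $\delta(P)>\rho$. Choose it with $\delta(P)$ maximal, and then $|P|$ maximal. If two distinct right translates of $P$ share two cosets or more, their union $P'$ has $\delta(P')\ge\delta(P)$ by (\ref{super}), and so does not fit.

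At least two translates of $P$ lie in $D$, for a unique one, together with its right stabilizer, would show that $\delta(P)\le\rho$. They share at most one coset, so $|D|\ge2|P|-h$. Any union $P'$ as above would now have $|P'|<|A|$ and $\delta(P')>0$, and would fit after all. Hence there is none, and Lemma~\ref{linear} applies. As $Q\subset A_R$, it gives $\rho\ge\delta(P)$, a contradiction.

Now let $S$ be as in the statement. Adjoin cosets $Hs$ with $s\in S$, one at a time, as long as this can be done with a set that still fits. By Lemma~\ref{rigid}(iii), the resulting set $S'$ has $\delta(S')>\rho$. Translate it so that $W'=W_A(S')$ contains $1$. Write $S'=S_1\cup S_2$, where $S_1$ is the union of the right cosets of $H$ contained in $S'$ and $S_2$ is the rest. Then $S_1W'\subset D$ and $S_2W'\subset A\setminus D$.

If $S_2=\emptyset$, the first part finishes the proof. Otherwise $|S_2|,|W'|\le|A\setminus D|<h$, and
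$$0<\delta(S')\le|S_1|-|D|+|W'|$$
forces $S_1=D$. Thus $DW'=D$, so $K=\langle W'\rangle$ is finite and $A_K\ne\emptyset$. Corollary~\ref{partial} gives $\delta(S')\le\rho$, again a contradiction.
\end{proof}

Call a nonempty subset $S$ of a finite set $A$ \textit{extremal} in $A$ if $\delta_A(S')<\delta_A(S)$ whenever $S\subsetneq S'\subset A$. Such sets will arise from the marriage theorem. The next result is the key to their structure.

\begin{proposition}\label{key}
Let $S\ne A$ be extremal in $A\ne G$, let $W=W_A(S)$, and assume $SW=A$. Then $S$ and $W$ are not both spanning.
\end{proposition}
\begin{proof}
Suppose they are, and put $d=\delta(S)>\delta(A)>0$. Choose a subgroup $K$ attaining $\rho$, of least order $k$. Let $T=A_K$ and $y=|A\setminus T|=k-\rho$. We use the notation of Lemma~\ref{level}, and put $W_0=W_T(S)$. We claim that
\begin{equation}\label{fail}
|W\setminus K|>|T|-|S\cap T|.
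\end{equation}
Otherwise the inclusion $(S\cup T)(W\cap K)\subset A$ would give $\delta(S\cup T)\ge d$, hence $T\subset S$, and then $W\subset K\neq G$.

By Lemma~\ref{level}(ii), $|W\setminus K|\le|A|-k<|T|$, so $S\cap T\ne\emptyset$. As $(S\cap T)(W\cup K)\subset A$, inequality (\ref{fail}) yields $\delta(S\cap T)>\rho$. Thus $\Delta>\rho$, and Theorem~\ref{kneser} gives $S\cap T\subset Hs_1$ for some $s_1\in S\cap T$. The set $S''=S\setminus Hs_1$ is nonempty and avoids $T$. For $s\in S''$, put $E_s=Hs_1\cup Hs$. By Lemma~\ref{rigid}(i) and (ii),
\begin{equation}\label{edge}
|W_D(E_s)|<|D|-h.
\end{equation}

\smallskip
\textit{Step 1: either $D\subset T$, or $T=HT\subsetneq D$.} Let $x\in T\cap D$, and put $X=Hx\setminus T$ and $Y=K\cap x^{-1}D$. Then $1\in Y$ and $XY\subset A\setminus T$. Lemma~\ref{rigid}(iii), applied to $T\cap Hx$ and $K$, gives $|X|+|Y|\ge k$.

Suppose $X\ne\emptyset$. Corollary~\ref{partial} for $(T\cup X,Y)$ shows that $\langle Y\rangle$ attains $\rho$, so $\langle Y\rangle=K$. The same corollary for $(X,Y)$ shows that $X$ lies in one coset $aK\not\subset A$. For every $b\in aK\setminus A$, the sets $Y$ and $X^{-1}b$ are disjoint, hence complementary in $K$. So $aK\setminus A$ lies in one left coset of $K'=\{g\mid Yg=Y\}\subsetneq K$. Then $|A_{K'}|+|K'|\ge|T|+k$, against the choice of $K$.

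Hence $X=\emptyset$ and $Y=K$. This shows that $H(T\cap D)K=T\cap D$, which settles the case $T\subset D$. If $T\not\subset D$, then $y<k\le|A\setminus D|<h$. Every right coset of $H$ in $D$ then meets $T$, and $D\subset T$.

When $D\subset T$, we write $t=|T\setminus D|$; the inequality $\Delta>\rho$ then reads $h>k+t$. In the other case, $h\le y<k$.

\smallskip
\textit{Step 2: counting cosets.} Let $\Z$ be the set of left cosets of $K$ which meet $W\setminus(W_0\cup K)$, and let $N=|\Z|$. Note that $K$ is disjoint from $W_0$, since $S\not\subset T$. By (\ref{fail}) and Lemma~\ref{level}(i),
\begin{equation}\label{count}
\sum_{Z\in\Z}|S_Z|<(N-j)k+|S\cap T|.
\end{equation}
Each $s\in S$ sends into $T$ exactly $j$ cosets outside $W_0$, and $K$ is one of them if $s\in T$. The sum in (\ref{count}) is therefore at least $(N-j)|S|+|S\cap T|$. We conclude that
$$(N-j)(k-|S|)>0.$$

\smallskip
\textit{Step 3: the case $N<j$ is impossible.} Let $S^\circ=\{s\in S\mid sW\subset T\}$, and let $S'$ consist of the elements of $S\setminus T$ lying in some $S_Z$ with $Z\in\Z$. By (\ref{count}), $|S^\circ|>(j-N)k+|S'|$. In particular $h\ge|S^\circ|>k$, so $D\subset T$. Since $|WK|=|T|-(j-N-1)k$, Lemma~\ref{rigid}(iii) gives
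$$|WK\cap s_1^{-1}D|\ge|S^\circ|+|WK|-h>|D|+t+k+|S'|-h.$$
It follows that $|S'|<h-k-t$. Moreover $S''\subset S'$. Indeed, an element $s\in S''\setminus S'$ would satisfy $s(WK\setminus K)\subset T$. Removing $K$ and $s^{-1}(T\setminus D)$ from $WK\cap s_1^{-1}D$ would leave more than $|D|-h$ elements of $W_D(E_s)$, against (\ref{edge}).

Now apply Lemma~\ref{rigid}(iii) to $S\setminus S''$ and $W$:
$$|W\cap s_1^{-1}D|\ge|A|+d-|S''|-h>|A|-2h+k+t.$$
For $s\in S''$, removing $s^{-1}(A\setminus D)$ gives $|W_D(E_s)|>|D|-2h+k+t>0$. So $E_s$ fits and $\delta(E_s)>\rho$, contradicting Theorem~\ref{kneser}.

\smallskip
\textit{Step 4: types.} We now have $N>j$ and $|S|<k$. By Lemma~\ref{level}(iii), every left coset of $K$ meets $W$. So exactly $N+1-j\ge2$ cosets lie outside $T$. One of them contains at most $y-c<k-c$ elements of $A$, and therefore $w_Z<k-c$ for some $Z$. If $j\ge2$, Lemma~\ref{level}(ii) would give $|W|<|A|-k$ and $d<0$. Hence $j=1$.

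If $D\subset T$, all but at most $2t$ elements of $W_0$ lie in $W_D(E_s)$. This set then has at least $|D|-k-t>|D|-h$ elements, against (\ref{edge}). Hence $T=HT\subsetneq D$.

Let $Z_1=K,Z_2,\dots,Z_n$ be the cosets outside $W_0$, where $n=N+1\ge3$. If $xW_0\subset T$, then $x^{-1}T=W_0\cup Z_i$ for a unique $i$, which we call the \textit{type} of $x$. It depends only on $Hx$. For a nonempty set $X$ with $XW_0\subset T$, we record two facts.
\begin{enumerate}
\item[(a)] If $\delta(X)>0$ and $W_A(X)$ meets $Z_i$, then the set $X_i$ of elements of type $i$ in $X$ lies in one right coset of $H$.
\item[(b)] If $X$ is spanning, $\delta_D(X)>0$ and $|X|\le k$, then all types occur in $X$.
\end{enumerate}
For (a), assume $X_i\ne\emptyset$. Lemma~\ref{level}(i) gives
$$\delta(X_i)\ge|X_i|+|W_A(X)\cup Z_i|-|A|\ge\delta(X).$$
So $P=HX_i$ has $\delta_D(P)>0$, by Lemma~\ref{rigid}(iii). But $PW_D(P)$ contains $T$, which is invariant on the left under $PP^{-1}$. By Lemma~\ref{rigid}(iv), $P$ is not compound. Fact (b) is Lemma~\ref{level}(iii) for $T\subset D$.

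By (a) and Lemma~\ref{level}(iii), $S$ meets exactly $n$ cosets $Hs_1,\dots,Hs_n$, with $s_i\in S$ of type $i$. By extremality and Lemma~\ref{rigid}(iii), $S\cap D$ is a union of some of these cosets, including $Hs_1$. Also $(S\cap D)W\subset D$, and so $\delta_D(S\cap D)\ge d$.

\smallskip
\textit{Step 5: $S\cap D$ is compound.} Suppose that $S\cap D=Hs_1$. Put $z=|A\setminus D|<h$, so that $|S|\le h+z$. Let $E=E_{s_2}$ and $W'=W_D(E)$. Then $|W'|\ge|W|-z$, which gives $\delta_D(E)\ge2h+d-|S|>0$. As $|D|\ge2h$, the set $E$ fits in $D$. By Lemma~\ref{rigid}(iv) and the mirror version of Theorem~\ref{olson},
$$|EW'|\ge|W'|+h>|D|-h.$$
Thus $EW'=D$. This set contains $s_1W$ and is spanning, so $E$ is spanning by Lemma~\ref{rigid}(iv). Since type $3$ does not occur in $E$, fact (b) gives $k<2h$. Hence $D\setminus T$ is a single coset, and $y=h+z$.

For $w\in W\setminus W_0$, at most one of the cosets $Hs_1w,Hs_2w,Hs_3w$ lies in $T$, at most one equals $D\setminus T$, and the first lies in $D$. So $s_2w$ or $s_3w$ is in $A\setminus D$. It follows that $|W\setminus W_0|\le2z<y<k$. However, $|W\setminus W_0|=d+y+k-|S|>k$.

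\smallskip
\textit{Step 6: conclusion.} By Lemma~\ref{rigid}(iv), $S\cap D$ is spanning, and by (b) it equals $S$. Thus $S=HS$, $A=SW=D$ and $\rho<\Delta=h$. The number $y=k-\rho$ is a multiple of $h$ exceeding $|S|-h$, so $y\ge|S|$.

Suppose that a translate $Sg\ne S$ shares $\nu\ge2$ cosets with $S$. Elements $x,x'$ of $S$ in different cosets satisfy $x^{-1}T\cap x'^{-1}T=W_0$. Taking them in $S\cap Sg$, and comparing with $xg^{-1},x'g^{-1}$, we get $gW_0=W_0$. So $Sg$ also consists of one coset of each type. Some type is missing from $S\cap Sg$, so $\delta(S\cap Sg)\le0$ by Lemma~\ref{rigid}(iv) and (b). By (\ref{super}), the set $X=S\cup Sg$ has $\delta(X)>0$.

By (a), $W_A(X)$ avoids $Z_i$ for the $n-\nu>0$ types represented by two cosets in $X$. Lemma~\ref{level}(iii) then gives $|X|>k$. By Lemma~\ref{level}(i), $W_A(X)$ has fewer than $h$ elements in each of the other $\nu$ cosets $Z_i$. Therefore
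$$|X|+|W_A(X)|<(2|S|-\nu h)+(|T|-k+\nu h)<|S|+|T|\le|A|,$$
contradicting $\delta(X)>0$.

So Lemma~\ref{linear} applies to $P=S$, with $Q=A$. It gives $\delta(A)=|R|\ge d$, which contradicts the extremality of $S$.
\end{proof}

\section{Results and proofs}\label{secR}

We can now describe the obstructions. A \textit{tower} in $G$ consists of subgroups
$$G=H_0\supset H_1\supset\dots\supset H_m,\qquad m\ge1,\quad H_1\text{ finite},$$
and of finite, possibly empty sets $C_i\subset H_{i-1}\setminus H_i$ for $1\le i\le m$. The inclusions need not be strict. Each $C_i$ is designated either as a \textit{left layer}, in which case $C_iH_i=C_i$, or as a \textit{right layer}, in which case $H_iC_i=C_i$. Put
$$U=H_m\cup\bigcup_{C_i\text{ left}}C_i,\qquad V=H_m\cup\bigcup_{C_i\text{ right}}C_i.$$
We denote the tower by $(U,V)$. Since $H_i$ contains $H_m$ and all layers after $C_i$, we have
$$U\cap V=H_m,\qquad UV=U\cup V.$$

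\begin{theorem}\label{structure}
Let $A$ be a finite subset of a group $G$, and let $S$ be extremal in $A$. Then $S=aU$ and $W_A(S)=V$ for some $a\in G$ and some tower $(U,V)$.
\end{theorem}
\begin{proof}
We use induction on $|A|$, for all groups at once. Put $W=W_A(S)$. The set $S$ is still extremal in $SW$, with the same $W$, so we may assume $A=SW$. Translating $S$ and $A$ on the left, we may assume $1\in S$. As a tower in a subgroup is also one in $G$, we may assume that $A$ generates $G$.

If $S=A$, then $W$ is a subgroup with $SW=S$, and we take $H_1=W$ with the left layer $S\setminus W$. Let $S\ne A$. Then $\delta_A(S)>\delta_A(A)>0$. Also $A\ne G$, since $\delta_G(S)=|S|$ in a finite group. By Proposition~\ref{key}, $W$ or $S$ generates a proper subgroup.

\smallskip

Assume first that $K=\langle W\rangle\ne G$. Then $A$ meets at least two left cosets of $K$, and contains all but at most one of them by Corollary~\ref{partial}. So $K$ is finite, and $A_K\subset S$ by extremality. As $S\ne A$, exactly one coset is partly filled, and after a left translation it is $K$. For $S\cap K\subset S'\subset A\cap K$, we have $W_{A\cap K}(S')=W_A(S\cup S')$. Hence $S\cap K$ is extremal in $A\cap K$. By induction, $S\cap K=aU$ and $W=V$ for a tower in $K$ and some $a\in K$. Extend this tower to $G$ by the left layer $a^{-1}(S\setminus K)$.

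\smallskip

Assume now that $H=\langle S\rangle\ne G$. In the same way, $H$ is finite, and $A$ contains all but at most one of the right cosets of $H$ that it meets. If $H\subset A$, the mirror version of Corollary~\ref{partial} gives $\delta_A(H)\ge\delta_A(S)$. Then $S=H$ and $W=A$, and we take $H_1=H$ with the right layer $A\setminus H$. Otherwise $H$ is the partly filled coset. For $S\subset S'\subset A\cap H$, we have $W_A(S')=W_{A\cap H}(S')\cup(A\setminus H)$. Hence $S$ is extremal in $A\cap H$. Apply induction in $H$, and extend the resulting tower by the right layer $A\setminus H$.
\end{proof}

To pass to matchings, we need the defect form of the marriage theorem.

\begin{theorem}[Hall, Ore \cite{Ore}]\label{ore}
In a finite bipartite graph with sides $A$ and $B$, the least number of vertices of $A$ left uncovered by a set of disjoint edges is the maximum of $|S|-|N(S)|$ over $S\subset A$, where $N(S)$ is the set of neighbours of $S$.
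\end{theorem}

Here is our main result.

\begin{theorem}\label{main}
Let $G$ be any group, and let $A,B$ be nonempty finite subsets of $G$ with $|A|=|B|$. Then
$$\df(A,B)=\max\bigl(|U\cap V|-|A\setminus a(U\cup V)|-|V\setminus B|\bigr),$$
the maximum being taken over all towers $(U,V)$ and all $a\in G$ with $a(U\cup V)\subset A$.

In particular, $(A,B)$ is unmatchable if and only if there are a tower $(U,V)$, with last subgroup $H_m$, and a partition $A=a(U\cup V)\cup Y$ such that
$$|Y|+|V\setminus B|<|H_m|.$$
\end{theorem}
\begin{proof}
Join $a\in A$ to $b\in B$ when $ab\notin A$. A nonempty set $S\subset A$ has $N(S)=B\setminus W_A(S)$. By Theorem~\ref{ore}, $\df(A,B)$ is the maximum of
$$f(S)=|S|+|B\cap W_A(S)|-|A|$$
over nonempty $S\subset A$; the empty set may be ignored because $f(A)\ge0$.

The expression in the statement equals $|U|+|B\cap V|-|A|$. If $aUV=a(U\cup V)\subset A$, it is at most $f(aU)$, and so at most $\df(A,B)$.

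Conversely, choose $S$ of largest size among the sets maximizing $f$. For $S\subsetneq S'\subset A$, we have
$$|S'\setminus S|<|B\cap(W_A(S)\setminus W_A(S'))|\le|W_A(S)\setminus W_A(S')|.$$
So $S$ is extremal in $A$. Theorem~\ref{structure} gives $S=aU$ and $W_A(S)=V$, and this tower attains $\df(A,B)$.
\end{proof}

Theorem~\ref{thAL} is contained in the following special case.

\begin{corollary}
If all finite subgroups of $G$ are normal, then $\df(A,B)$ is the maximum of $|B\cap K|-|A\setminus A_K|$ over all finite subgroups $K$.
\end{corollary}
\begin{proof}
This quantity is at most $f(A_K)$ if $A_K\ne\emptyset$, and at most $0$ otherwise. For an optimal tower, take $K=H_m$. By normality $a(U\cup V)\subset A_K$, and clearly $|K|-|V\setminus B|\le|B\cap K|$.
\end{proof}

Next comes a quantitative form of Theorem~\ref{thEL}, whose abelian case is \cite[Theorem 4.3]{AL3}.

\begin{corollary}
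Let $G$ be any group and let $1\le n<|G|$. The largest value of $\df(A,B)$, for $|A|=|B|=n$ and $1\notin B$, is the maximum of
$$|H|-1-(n\bmod|H|)$$
over all subgroups $H$ of order at most $n$.
\end{corollary}
\begin{proof}
In Theorem~\ref{main}, $|U\cup V|$ is a positive multiple of $|H_m|$, and $1\in V\setminus B$. This gives the upper bound. To attain it, let $A$ contain $\lfloor n/|H|\rfloor$ left cosets of $H$, and let $B$ contain $H\setminus\{1\}$.
\end{proof}

This maximum vanishes for all $n$ exactly when $G$ has no nontrivial proper finite subgroup, which is Theorem~\ref{thEL}.

Finally, we show that long towers cannot be avoided.

\begin{theorem}
For every $m\ge1$, some finite group contains an unmatchable pair $(A,B)$ with $1\notin B$, such that every tower giving a positive value in Theorem~\ref{main} has at least $m$ nonempty layers.
\end{theorem}
\begin{proof}
Let $G_0=U_0=V_0$ be a group of order $2$. Let $G_i=G_{i-1}\wr\langle g_i\rangle$, where $g_i$ has order $3$, and identify $G_{i-1}$ with the first factor of the base group. Put
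$$(U_i,V_i)=\begin{cases}(U_{i-1},\ V_{i-1}\cup G_{i-1}g_i)&\text{for $i$ odd,}\\ (U_{i-1}\cup g_iG_{i-1},\ V_{i-1})&\text{for $i$ even,}\end{cases}$$
and $A_i=U_i\cup V_i$. These are towers with last subgroup $G_0$. By induction, $W_{A_i}(U_i)=V_i$, and each of $U_i,V_i$ generates a group containing $G_{i-1}$.

We claim that every nonempty set $S\subset A_i$ other than $U_i$ satisfies
$$|S|+|V_i\cap W_{A_i}(S)|\le|A_i|+1,$$
whereas $U_i$ gives $|A_i|+2$. This is clear for $i=0$. For $i$ even, apply induction to $S\cap A_{i-1}$ if this set is nonempty; otherwise the left side is at most $|G_{i-1}|+|V_{i-1}|\le|A_i|$. For $i$ odd, apply induction if $S\subset A_{i-1}$. Otherwise $S$ meets $G_{i-1}g_i$, and this forces $V_i\cap W_{A_i}(S)=\{1\}$.

In $G_m\times\mathbb Z/2\mathbb Z$, take $A=A_m$, and complete $V_m\setminus\{1\}$ to a set $B$ of size $|A|$ by elements outside $G_m$. The tower $(U_m,V_m)$ shows that $(A,B)$ is unmatchable. By the claim, any tower giving a positive value has $aU=U_m$ and $V=V_m$.

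Now suppose that a tower has $aU=U_i$ and $V=V_i$, with $i\ge1$. Since $U_i\cup aV_i=A_i\ne U_i$, we have $a\in G_{i-1}$, and there is a first nonempty layer $C_l$. One of $U,V$ lies in $H_l$, so $G_{i-1}\subset H_l$. Intersecting the tower with $G_{i-1}$ therefore empties $C_l$, and gives a tower with $aU=U_{i-1}$ and $V=V_{i-1}$. By induction, the original tower has at least $i$ nonempty layers.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL1} M. Aliabadi and J. Losonczy, \textit{Characterization of matchable sets and subspaces via Dyson transforms}, arXiv:2507.10937.

\bibitem{AL2} M. Aliabadi and J. Losonczy, \textit{Decomposition theorems for unmatchable pairs in groups and field extensions}, arXiv:2512.12942.

\bibitem{AL3} M. Aliabadi and J. Losonczy, \textit{Structure and decomposition of deltoids in abelian groups}, arXiv:2601.09774.

\bibitem{DV} M. DeVos, \textit{The structure of critical product sets}, arXiv:1301.0096.

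\bibitem{EL} S. Eliahou and C. Lecouvey, \textit{Matchings in arbitrary groups}, Adv. in Appl. Math. 40 (2008), 219--224.

\bibitem{FL} C. K. Fan and J. Losonczy, \textit{Matchings and canonical forms for symmetric tensors}, Adv. Math. 117 (1996), 228--238.

\bibitem{Ham} Y. O. Hamidoune, \textit{Counting certain pairings in arbitrary groups}, Combin. Probab. Comput. 20 (2011), 855--865.

\bibitem{Kat} G. O. H. Katona, \textit{A theorem of finite sets}, in: Theory of Graphs (Tihany, 1966), Academic Press, 1968, 187--207.

\bibitem{Los} J. Losonczy, \textit{On matchings in groups}, Adv. in Appl. Math. 20 (1998), 385--391.

\bibitem{Ols} J. E. Olson, \textit{On the sum of two sets in a group}, J. Number Theory 18 (1984), 110--120.

\bibitem{Ore} O. Ore, \textit{Graphs and matching theorems}, Duke Math. J. 22 (1955), 625--639.

\end{thebibliography}

\end{document}
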